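# Automorphisms and gradings of cross products: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daza-García, Elduque and Tang determined the automorphism group schemes of all multilinear cross products in characteristic not two, and classified their gradings by abelian groups. We reprove both results by linear algebra. The spin group appears directly, over any commutative algebra of scalars, as the group of isometries normalizing a seven-dimensional space of operators. The same space controls the gradings. The classification of gradings on the octonions, an input to the earlier proof, becomes a corollary.

## 1. The theorem and what is new

Let $F$ be a field of characteristic not two. Throughout, $R$ is an arbitrary unital commutative associative $F$-algebra, $V_R=V\otimes R$, and $G$ is an abelian group written additively.

An *$r$-fold cross product* on an $n$-dimensional space $V$, with $1\le r\le n$, is a multilinear map $X:V^r\to V$ such that
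$$b(X(v_1,\dots,v_r),v_i)=0,\qquad b\bigl(X(v_1,\dots,v_r),X(v_1,\dots,v_r)\bigr)=\det\bigl(b(v_i,v_j)\bigr)$$
for some nondegenerate symmetric bilinear form $b$. We call such a form *admissible*.

The $R$-points of $\mathbf{Aut}(V,X)$ are the elements of $\mathrm{GL}(V_R)$ preserving $X$. Those of $\mathbf{Aut}(V,X,b)$ also preserve $b$. A *$G$-grading* is a decomposition $V=\bigoplus_g V_g$ with $X(V_{g_1},\dots,V_{g_r})\subseteq V_{g_1+\dots+g_r}$. Two gradings are *isomorphic* if an automorphism of $(V,X)$ carries one to the other, preserving degrees.

Let $C$ be a Cayley (octonion) algebra with norm $N(x)=b(x,x)$ and conjugation $\bar x=2b(x,1)1-x$. Put $P=1^\perp$ and
$$\{x,y,z\}=(x\bar y)z,\qquad X_C(x,y,z)=\{x,y,z\}-b(x,y)z-b(y,z)x+b(x,z)y. \tag{1}$$
For $x,y\in P$ put $x\times y=xy+b(x,y)1$.

Brown and Gray [BG] proved that cross products fall into four families:

1. $r=1$ and $n$ is even;
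2. $r=n-1\ge2$;
3. $(P,\times)$, up to isomorphism;
4. $(C,\gamma X_C)$ with $\gamma\in F^\times$, up to isomorphism.

(Their variant of (1) with $x(\bar yz)$ is carried to $-X_C$ by conjugation.) The following two theorems, with parts numbered by family, are the main result of [DET].

**Theorem A.** *Let $b$ be any admissible form.*

1. *$\mathbf{Aut}(V,X)$ is the centralizer of $X$. The scheme $\mathbf{Aut}(V,X,b)$ is the unitary group of the hermitian form $h(u,v)=b(u,v)\,\mathrm{id}-b(Xu,v)X$ over $F\,\mathrm{id}\oplus FX$.*
2. *$\mathbf{Aut}(V,X)$ is defined in $\mathbf{GL}(V)$ by the equations $b(\varphi u,\varphi v)=\det(\varphi)b(u,v)$, and $\mathbf{Aut}(V,X,b)=\mathbf{SO}(V,b)$.*
3. *The two schemes coincide and are isomorphic to $\mathbf{Aut}(C)$, a simple group of type $G_2$.*
4. *The two schemes coincide and are isomorphic to $\mathbf{Spin}(P,-N)$.*

**Theorem B.** *Let $F$ be algebraically closed. The isomorphism classes of $G$-gradings correspond bijectively to the following data.*

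1. *Pairs of functions $\delta_\pm:G\to\mathbb Z_{\ge0}$, each with sum $n/2$.*
2. *Functions $\delta:G\to\mathbb Z_{\ge0}$ with sum $n$ such that $\delta(g)=\delta(h-g)$ for all $g$, where $h=\sum_g\delta(g)g$.*
3. *Triples in $G$ with sum zero, up to permutation and simultaneous change of sign; and subgroups of $G$ isomorphic to $(\mathbb Z/2)^3$.*
4. *Quadruples in $G$ with sum zero, up to permutation and simultaneous change of sign; and cosets of subgroups of order $8$ in the group $G[2]=\{g:2g=0\}$.*

The gradings are constructed below. Section 5.4 translates B(4) into the notation of [DET].

### Previous proofs

The substantial parts are A(4) and B(4), which are Theorems 3.10 and 4.9 in the arXiv version of [DET]. The rational points in A(4) had been determined by Shaw [Sh] and Elduque [E96]. Gradings on octonions, and hence B(3), are due to Elduque [E98]; see also [EK, Chapter 4].

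Aranda-Orna and Córdova-Martínez [AC] independently treated the fine gradings in family 4 and their Weyl groups, using Kantor systems. Yu [Yu] studied the related maximal abelian subgroups of compact spin groups. The only proof of the full statements that I know is the one in [DET].

### What is new

The contribution is the proof. The table shows what it replaces.

| Step | In [DET] | Here |
|---|---|---|
| Automorphisms of $X_C$ preserve $N$ | Zariski density and the type I/II identity of [E96] | Two one-line identities, valid over $R$ |
| Identification with the spin group | Triality for $\mathbf{Spin}_8$; the rational points and the derivation algebra from [E96]; an isomorphism criterion for group schemes | One adjointness calculation and a dimension count |
| The list of gradings | Three orbit computations; the classification of octonion gradings; the Weyl group of the $(\mathbb Z/2)^3$-grading | Transitivity on frames, from the doubling formula |
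| Isomorphism of coarsenings of the Cartan grading | The conjugacy result [EK, Proposition 4.22] | An explicit intertwiner $J\pm J'$ |

Several ideas are borrowed. The Clifford representation by left multiplications is classical, as is the description of the real group $\mathrm{Spin}(7)$ by an equation like (5) below; see [Ha, E96]. Transitivity on frames is well known over the reals [SW, §9], and Lemma 4 is an algebraic form of the inclusion $\mathrm{SU}(4)\subset\mathrm{Spin}(7)$. The operator $J\pm J'$ is the reflection trick from the proof of Witt's theorem. From [DET] I keep three devices: moving a unit vector to $1$ by two left multiplications, shifting degrees, and separating cases by the existence of an isotropic homogeneous vector.

## 2. Background

The Brown–Gray theorem serves only to supply the four families. The classical fact that $\mathbf{Aut}(C)$ is simple of type $G_2$ [KMRT, §25] serves only to name that group. Apart from these and the multiplication table recalled in Section 4, we use three textbook facts.

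**Composition identities** [SV, Chapter 1]. In $C$, and hence in $C_R$,
$$\begin{gathered}N(xy)=N(x)N(y),\qquad \overline{xy}=\bar y\bar x,\qquad \bar x(xy)=N(x)y=(yx)\bar x,\\ b(xy,z)=b(y,\bar xz)=b(x,z\bar y).\end{gathered}$$

**Doubling** [SV, §1.5]. Let $D\subset C$ be a nondegenerate unital subalgebra, and let $t\perp D$ have norm $1$. Then $D\oplus Dt$ is an orthogonal sum and a nondegenerate subalgebra, with
$$(x+yt)(z+wt)=(xz-\bar wy)+(wx+y\bar z)t.$$

**Clifford algebras** [KMRT, §§8, 23]. The even Clifford algebra $\mathrm{Cl}_0$ of the seven-dimensional space $(P,-N)$ is central simple of dimension $64$. If $\tau$ is the involution fixing $P$, then by definition
$$\mathbf{Spin}(P,-N)(R)=\{s\in(\mathrm{Cl}_0\otimes R)^\times:\ \tau(s)s=1,\ sP_Rs^{-1}=P_R\}.$$

Write $L_a(y)=ay$, and let $*$ denote the adjoint of an operator. Then $L_a^*=L_{\bar a}$ and $L_a^*L_a=N(a)\,\mathrm{id}$. Our main tool is
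$$W=\{L_a:a\in P\},$$
the space of skew-adjoint left multiplications. Its elements satisfy
$$L_a^2=-N(a)\,\mathrm{id}\qquad(a\in P). \tag{2}$$

The scalar $\gamma$ affects neither automorphisms nor gradings. In Sections 3–5 we therefore take $X=X_C$.

## 3. The spin group

**Lemma 1.** *If $\varphi\in\mathrm{GL}(C_R)$ preserves $X$, then it is an isometry.*

*Proof.* By (1), $X$ agrees with $\{\,,,\}$ on pairwise orthogonal triples.

Let $x,v\in C$ be orthogonal and anisotropic. Choose an anisotropic $y$ orthogonal to both, and put $z=X(y,x,v)$. Then $z\perp x,y$, so
$$X(x,y,z)=(x\bar y)\bigl((y\bar x)v\bigr)=N(x)N(y)v. \tag{3}$$
Apply $\varphi$. Since $X(\varphi x,\varphi y,\varphi z)\perp\varphi x$, we get $\varphi v\perp\varphi x$. Thus $\varphi$ preserves orthogonality between anisotropic vectors of $C$.

Next, whenever $x,y,z,w$ and $t=X(x,y,z)$ are pairwise orthogonal in $C_R$, we have
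$$X(t,z,w)=\bigl(((x\bar y)z)\bar z\bigr)w=N(z)X(x,y,w). \tag{4}$$
Any anisotropic $z\in C$ belongs to such a quintuple of anisotropic vectors of $C$: choose $x,y$, note that $N(t)=N(x)N(y)N(z)\ne0$, and then choose $w$. By the previous paragraph, (4) also holds for the images under $\varphi$. Comparing the two equations gives
$$\bigl(N(\varphi z)-N(z)\bigr)X(x,y,w)=0.$$
Here $X(x,y,w)$ is a nonzero vector of $C$, so $N(\varphi z)=N(z)$. Hence $\varphi$ preserves the Gram matrix of an orthogonal basis of $C$. ∎

**Proposition 2.** *For $\varphi\in\mathrm{GL}(C_R)$ the following are equivalent:*

- (a) *$\varphi$ preserves $X$;*
- (b) *$\varphi$ preserves $\{\,,,\}$;*
- (c) *$\varphi$ is an isometry and $\varphi W_R\varphi^{-1}=W_R$.*

*Proof.* Condition (a) makes $\varphi$ an isometry by Lemma 1. So does (b), because $\{x,x,z\}=N(x)z$. Hence (a) and (b) are equivalent by (1).

Assume (b). Since $L_a=\{a,1,\cdot\}$, the operator $\varphi L_a\varphi^{-1}=\{\varphi a,\varphi1,\cdot\}$ is a left multiplication. It is skew-adjoint if $L_a$ is. The same applies to $\varphi^{-1}$, which proves (c).

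Assume (c). Then $\varphi$ normalizes $R\,\mathrm{id}\oplus W_R$, the module of all left multiplications. So there is $\chi\in\mathrm{GL}(C_R)$ with $\varphi L_a\varphi^{-1}=L_{\chi(a)}$, that is,
$$\varphi(ay)=\chi(a)\varphi(y). \tag{5}$$
Since $L_a^*L_a=N(a)\,\mathrm{id}$, the map $\chi$ is an isometry. For all $a,x,y$,
$$b\bigl(\chi(a),\chi(x\bar y)\bigr)=b(ay,x)=b\bigl(\chi(a)\varphi(y),\varphi(x)\bigr)=b\bigl(\chi(a),\varphi(x)\overline{\varphi(y)}\bigr).$$
Thus $\chi(x\bar y)=\varphi(x)\overline{\varphi(y)}$. Now (5) gives $\varphi((x\bar y)z)=\{\varphi x,\varphi y,\varphi z\}$. ∎

**Proof of A(4).** By (2), the map $a\mapsto L_a$ extends to a homomorphism $\rho:\mathrm{Cl}(P,-N)\to\mathrm{End}(C)$. Its restriction to $\mathrm{Cl}_0$ is an isomorphism, because $\mathrm{Cl}_0$ is simple of dimension $64$. This isomorphism carries $\tau$ to $*$, since $(L_aL_c)^*=L_cL_a$ for $a,c\in P$.

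The map $\rho$ is also injective on the odd part, which is $a\,\mathrm{Cl}_0$ for any anisotropic $a\in P$. These statements persist after tensoring with $R$. Therefore, for even invertible $s$, the condition $sP_Rs^{-1}=P_R$ is equivalent to $\rho(s)W_R\rho(s)^{-1}=W_R$. So $\rho$ identifies $\mathbf{Spin}(P,-N)(R)$, naturally in $R$, with the group in Proposition 2(c).

It remains to allow an arbitrary admissible form $b'$. Extend scalars to an algebraic closure. By (3), $b'(x,v)=0$ whenever $x,v$ are orthogonal and anisotropic for $b$. Apply this to the pairs $(e_i,e_j)$ and $(e_i+e_j,e_i-e_j)$, with $i\ne j$, from a $b$-orthonormal basis. It shows that $b'$ is a multiple of $b$, so the two forms have the same isometries. ∎

## 4. Frames and split bases

In Sections 4 and 5, $F$ is algebraically closed, and "automorphism" means automorphism of $(C,X)$.

A *frame* is an orthonormal quadruple $(x_0,x_1,x_2,x_3)$ with $x_3\perp\{x_1,x_0,x_2\}$. Frames exist, since their entries can be chosen successively.

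**Lemma 3.** *Any frame can be mapped to any other by an automorphism. Every frame generates $C$ under $\{\,,,\}$.*

*Proof.* Let $a\in P$ have norm $1$. Then $L_a$ is an isometry, and polarizing (2) gives
$$L_aL_cL_a^{-1}=-L_c+2b(a,c)L_a\qquad(c\in P).$$
So $L_a$ is an automorphism by Proposition 2.

Choose such an $a$ orthogonal to $x_0$. This is possible because a subspace of dimension at least $6$ is not totally isotropic. Then $c=ax_0$ lies in $P$ and has norm $1$, and $L_{\bar c}L_ax_0=1$. We may therefore assume $x_0=1$.

The frame condition now says $x_3\perp x_1x_2$. Doubling successively by $x_1,x_2,x_3$ shows that
$$(x_1^ix_2^j)x_3^k,\qquad i,j,k\in\{0,1\}, \tag{6}$$
is an orthonormal basis whose multiplication table and conjugation do not depend on the frame. This proves the first assertion. The second follows from $xy=\{x,1,y\}$. ∎

Let $J\in W$ satisfy $J^2=\mathrm{id}$. Since $J$ is skew-adjoint, its eigenspaces $C^+$ and $C^-$ are totally isotropic. They are therefore four-dimensional and dual under $2b$. A *split basis* consists of a basis $a_0,\dots,a_3$ of $C^+$ and the dual basis $a^0,\dots,a^3$ of $C^-$, for some such $J$.

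**Lemma 4.** *Any split basis can be mapped to any other by an automorphism, up to rescaling $a_3$ and $a^3$.*

*Proof.* Fix $\iota\in F$ with $\iota^2=-1$, and write $I=\iota J=L_c$. The eight vectors
$$f_k=a_k+a^k,\qquad If_k=\iota(a_k-a^k)$$
are orthonormal. Moreover,
$$\{If_0,f_0,z\}=\bigl((cf_0)\bar f_0\bigr)z=Iz. \tag{7}$$
Hence $(f_0,If_0,f_1,f_2)$ is a frame.

By (7), this frame determines $J$. It then determines $a_k=\frac12(f_k+Jf_k)$ and $a^k=\frac12(f_k-Jf_k)$ for $k\le2$. It also determines the two remaining lines, which are $C^\pm\cap\langle f_0,f_1,f_2\rangle^\perp$. Now apply Lemma 3 to the frames of the two split bases. ∎

The algebra $C$ has a *standard basis* $u_0,\dots,u_3,v_0,\dots,v_3$ [EK, §4.1], where $u_0,v_0$ are usually called $e_1,e_2$. With $(i,j,k)$ running over the cyclic permutations of $(1,2,3)$, its nonzero products are
$$u_0^2=u_0,\qquad u_0u_i=u_iv_0=u_i,\qquad u_iv_i=-u_0,\qquad u_iu_j=-u_ju_i=v_k,$$
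and those obtained by interchanging the letters $u$ and $v$.

Here $1=u_0+v_0$, and $P$ is spanned by $u_0-v_0$ and the $u_i,v_i$ with $i\ge1$. The only nonzero pairings are $2b(u_l,v_l)=1$ for $0\le l\le3$. Thus the standard basis is a split basis for $J_0=L_{u_0-v_0}$.

## 5. Gradings in dimension eight

We use the standard correspondence between gradings and automorphisms over the group algebra $FG=\bigoplus_gFt^g$. Given a decomposition $V=\bigoplus V_g$, define $\theta\in\mathrm{GL}(V_{FG})$ by $\theta(v)=t^gv$ for $v\in V_g$. Comparing coefficients shows that the decomposition is a grading for a multilinear operation exactly when $\theta$ preserves that operation.

By Proposition 2, the operations $X$ and $\{\,,,\}$ therefore have the same gradings, and each of them satisfies
$$b(C_g,C_h)=0\quad\text{unless } g+h=0. \tag{8}$$

### 5.1. Construction

For $\mathbf g=(g_0,\dots,g_3)\in G^4$, define $\Gamma(\mathbf g)$ by
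$$\deg u_l=g_l,\qquad \deg v_l=-g_l.$$
*This is a grading exactly when $g_0+g_1+g_2+g_3=0$.*

Necessity follows from $\{u_1,u_0,u_2\}=v_3$. Conversely, suppose the sum is zero. The map $\theta$ is an isometry and commutes with $J_0$. For $(i,j,k)$ as above, $L_{u_i}$ acts by
$$v_0\mapsto u_i,\qquad v_i\mapsto-u_0,\qquad u_j\mapsto v_k,\qquad u_k\mapsto-v_j,$$
and kills the other basis vectors. So it shifts degrees by $g_0+g_i$. By symmetry, $L_{v_i}$ shifts degrees by $-g_0-g_i$. Thus $\theta$ normalizes $W_{FG}$, and Proposition 2 applies.

Next let $S=s_0+H\subseteq G[2]$, where $H\cong(\mathbb Z/2)^3$ has basis $h_1,h_2,h_3$. Fix a basis (6), and define $\Gamma(S)$ by
$$\deg\bigl((x_1^ix_2^j)x_3^k\bigr)=s_0+ih_1+jh_2+kh_3.$$
If $S=H$, we take $s_0=0$. By the doubling formula, exponents add modulo $2$ under multiplication. Conjugation is diagonal in this basis, and $3s_0=s_0$. So $\Gamma(S)$ is a grading.

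The gradings $\Gamma(\mathbf g)$ have nonzero isotropic homogeneous vectors, and the gradings $\Gamma(S)$ do not. Hence gradings of different kinds are not isomorphic.

### 5.2. Gradings with an isotropic homogeneous vector

Let $0\ne x\in C_g$ with $N(x)=0$. By (8) there is $y\in C_{-g}$ with $b(x,y)=1$. Since $N(x\bar y)=0$ and $b(x\bar y,1)=1$, the element $x\bar y-1$ lies in $P$ and has norm $-1$. Therefore
$$J=\{x,y,\cdot\}-\mathrm{id}$$
lies in $W$, satisfies $J^2=\mathrm{id}$, and preserves degrees.

Its eigenspaces are graded. Choose a homogeneous basis of $C^+$. By (8), the dual basis of $C^-$ is homogeneous with the opposite degrees. Lemma 4 now carries the grading to some $\Gamma(\mathbf g)$.

Permuting the indices of a split basis gives another split basis. So does interchanging its two halves, which replaces $J$ by $-J$. By Lemma 4, $\Gamma(\mathbf g)\cong\Gamma(\mathbf g')$ whenever $\mathbf g'$ is a permutation of $\pm\mathbf g$.

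Conversely, let $\varphi$ carry $\Gamma(\mathbf g)$ to $\Gamma(\mathbf g')$. Put $J=J_0$ and $J'=\varphi^{-1}J_0\varphi$. Both lie in $W$, square to $\mathrm{id}$, and preserve the degrees of $\Gamma(\mathbf g)$. We have
$$(J+J')^2+(J-J')^2=4\,\mathrm{id},$$
and both squares are scalars by (2). So $T=J+\varepsilon J'$ is invertible for some sign $\varepsilon$. Since
$$TJ=\mathrm{id}+\varepsilon J'J=\varepsilon J'T,$$
the map $T$ is a degree-preserving isomorphism from the $1$-eigenspace of $J$ onto the $\varepsilon$-eigenspace of $J'$. These spaces have homogeneous bases of degrees $\mathbf g$ and $\varepsilon\mathbf g'$. Hence $\mathbf g$ is a permutation of $\varepsilon\mathbf g'$.

### 5.3. Gradings with no isotropic homogeneous vector

As $F$ is algebraically closed, every nonzero component is an anisotropic line. The support $S=\{g:C_g\neq0\}$ thus has eight elements. By (8), $S\subseteq G[2]$ and distinct components are orthogonal.

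Since $N(\{x,y,z\})=N(x)N(y)N(z)$, we have $S+S+S\subseteq S$. Hence $S=s_0+H$ for a subgroup $H\subseteq G[2]$ of order $8$.

Let $h_1,h_2,h_3$ be a basis of $H$. Choose vectors $x_0,\dots,x_3$ of norm $1$ and of degrees
$$s_0,\quad s_0+h_1,\quad s_0+h_2,\quad s_0+h_3.$$
They form a frame, because $\{x_1,x_0,x_2\}$ has degree $s_0+h_1+h_2\ne s_0+h_3$. By Lemma 3, an automorphism maps this frame to a frame with the same degrees in $\Gamma(S)$. It preserves all degrees, since frames generate $C$.

So the grading is isomorphic to $\Gamma(S)$, and its support is a complete invariant. **This proves B(4).** ∎

### 5.4. The formulation in [DET]

Let $\Lambda=\mathbb Z^4/\mathbb Z(1,1,1,1)\cong\mathbb Z^3$, with standard generators $\mathbf e=(\epsilon_0,\dots,\epsilon_3)$. The *Cartan grading* is $\Gamma(\mathbf e)$. The three families of [DET] are
$$\Gamma^C(G,\alpha)=\Gamma(\alpha(\mathbf e)),\qquad \Gamma^C(G,H)=\Gamma(H),\qquad \Gamma^C(G,H,K)=\Gamma(H\setminus K).$$
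In the first, $\alpha\in\mathrm{Hom}(\Lambda,G)$. In the last, $H\cong(\mathbb Z/2)^4$ and $K$ has index two in $H$. The coset $S=H\setminus K$ determines $H=\langle S\rangle$ and $K=S+S$.

In [DET], the isomorphism criterion for the first family uses the Weyl group of $\Gamma(\mathbf e)$. This is the group of permutations of its eight lines induced by automorphisms. An automorphism permuting these lines carries $\Gamma(\mathbf e)$ to some $\Gamma(\mathbf g)$, by (8). By Section 5.2, the quadruples that occur are exactly the permutations of $\pm\mathbf e$. So the Weyl group is $\mathrm{Sym}_4\times\{\pm1\}\subset\mathrm{Aut}(\Lambda)$, and the two criteria agree.

Every $\Gamma(\mathbf g)$ is a coarsening of $\Gamma(\mathbf e)$, and all the $\Gamma(S)$ have the same eight lines. We therefore also recover the two fine gradings of [DET, AC].

## 6. The other three families

In the proofs of Theorem A the field is again arbitrary. In those of Theorem B it is algebraically closed.

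### Family 3

**Automorphisms.** For $x,y\in P$, equation (2) gives
$$x\times(x\times y)=b(x,y)x-N(x)y. \tag{9}$$
Apply $\varphi\in\mathbf{Aut}(P,\times)(R)$, with $x,y$ linearly independent, and compare coefficients of $\varphi x$ and $\varphi y$. This shows that $\varphi$ is an isometry. Its extension by $\varphi(1)=1$ is therefore an algebra automorphism of $C_R$.

Conversely, an algebra automorphism of $C_R$ is an isometry, by the same comparison in $x^2=2b(x,1)x-N(x)1$. So it preserves $P_R$, $\times$ and $\{\,,,\}$. Since $xy=\{x,1,y\}$, we obtain
$$\mathbf{Aut}(P,\times)\cong\mathbf{Aut}(C)=\text{the stabilizer of $1$ in }\mathbf{Aut}(C,X_C). \tag{10}$$
Every admissible form is a multiple of $b$, by the argument at the end of Section 3 with (9) in place of (3). This proves A(3).

**Gradings.** By (10), gradings of $(P,\times)$ are the gradings of $(C,X_C)$ in which $1$ has degree $0$. Their isomorphisms are the isomorphisms fixing $1$. The following claim shows that this last requirement does not change the isomorphism classes.

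*In any grading of $(C,X_C)$, two vectors $x,x'$ of degree $0$ and norm $1$ are related by a degree-preserving automorphism.*

For $\Gamma(S)$ we have $x'=\pm x$, and $\pm\mathrm{id}$ works. For $\Gamma(\mathbf g)$, write $x=a_0+a^0$ in the eigenspaces of $J_0$. Both summands have degree $0$, and $2b(a_0,a^0)=1$. A homogeneous basis of $C^+\cap(a^0)^\perp$, with the dual vectors, completes them to a homogeneous split basis. Do the same for $x'$. The two bases of $C^+$ have the same degrees after reordering the indices $1,2,3$. Lemma 4 then gives the required automorphism.

By B(4), the gradings of $(P,\times)$ are thus represented by the $\Gamma(0,g_1,g_2,g_3)$ and the $\Gamma(H)$ with $H$ a subgroup. The isomorphism conditions of B(4) restrict to those stated in B(3). ∎

### Family 2

**Automorphisms.** By the axioms, $b(X(v_1,\dots,v_{n-1}),v_n)$ is a nonzero alternating $n$-form. Hence the values of $X$ span $V$, and every $\varphi\in\mathrm{GL}(V_R)$ satisfies
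$$b\bigl(X(\varphi v_1,\dots,\varphi v_{n-1}),\varphi v\bigr)=\det(\varphi)\,b\bigl(X(v_1,\dots,v_{n-1}),v\bigr).$$
So $\varphi$ preserves $X$ exactly when $b(\varphi u,\varphi v)=\det(\varphi)b(u,v)$ for all $v$ and all values $u$ of $X$, hence for all $u$. This proves A(2).

**Gradings.** Given $V=\bigoplus V_g$, put $\delta(g)=\dim V_g$ and $h=\sum\delta(g)g$. Then $\det\theta=t^h$. By A(2), the decomposition is a grading exactly when $b(V_g,V_{g'})=0$ for $g+g'\ne h$.

In that case $\delta(g)=\delta(h-g)$. We can choose orthonormal bases of the $V_g$ with $2g=h$, and dual bases of the remaining pairs $V_g,V_{h-g}$. Conversely, this recipe realizes every $\delta$ in B(2), because all nondegenerate symmetric forms of dimension $n$ are isometric.

The same bases give a degree-preserving isometry $\psi$ between any two gradings with the same $\delta$. Choose $\lambda\in F^\times$ with $\lambda^{n-2}\det\psi=1$. Then $\lambda\psi$ multiplies $b$ by $\lambda^2=\det(\lambda\psi)$, so it is an automorphism. This proves B(2). ∎

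### Family 1

The axioms say $X^*=-X$ and $X^*X=\mathrm{id}$, so $X^2=-\mathrm{id}$. Preserving $X$ means commuting with it, that is, being linear over $F\,\mathrm{id}\oplus FX$. The form $h$ is hermitian for the involution $X\mapsto-X$. A map commuting with $X$ preserves $h$ exactly when it preserves $b$. This proves A(1).

Over an algebraically closed field, the two eigenspaces $V_\pm$ of $X$ are totally isotropic, so each has dimension $n/2$. A grading is a pair of vector space gradings on $V_+$ and $V_-$, and the automorphism group is $\mathrm{GL}(V_+)\times\mathrm{GL}(V_-)$. The functions $\delta_\pm(g)=\dim(V_\pm)_g$ therefore classify the gradings. This proves B(1). ∎
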